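\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bsem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\tr}[3]{\langle #1\rangle\,#2\,\langle #3\rangle}
\newcommand{\der}[3]{{\vdash}\,\tr{#1}{#2}{#3}}
\newcommand{\Rule}[3]{\text{(#1)}\ \dfrac{#2}{#3}}
\newcommand{\fix}[1]{\mathsf{fix}(#1)}
\newcommand{\sk}{\mathsf{skip}}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[APPL, One Basis Element at a Time]{The Program Logic of Abstract Interpretation, One Basis Element at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
APPL is a Hoare-style logic, due to Baldan, Bruni, Ranzato and Rigo, whose derivations can express an analysis by abstract interpretation, widening and narrowing included. Its main theorem states that the logic is sound over every complete lattice with a join basis, and relatively complete for expressive assertion languages. The original proof obtains soundness from algebraic laws of the semantics, and completeness by deriving strongest postconditions. We give a shorter proof that needs neither step. At a basis element, the premises of each syntax-directed rule form a system of inequalities whose least solution computes the semantics. Soundness of these rules follows because the solution is least, and completeness because it is a solution. The argument removes one of the three expressiveness conditions, closure under joins. It also covers the monoidal version of the logic without a second proof.
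\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hoare logic~\cite{Hoare69} bounds the behaviour of a program by a derivation, and abstract interpretation~\cite{CC77} bounds it by a computation in a lattice. Combining them takes care, because the disjunction rule can fail when assertions are abstract values~\cite{CCLB12}. Baldan, Bruni, Ranzato and Rigo~\cite{BBRR26} solve this problem with the logic APPL. They choose a join basis of the lattice, define the semantics on the basis, and extend it by joins. Their rule (join) allows a case split whenever the cases cover the basis elements below the precondition. They prove that APPL is always sound, and that it is relatively complete under three conditions on the assertion language.

\paragraph{Research question.}
For ordinary Hoare logic, both properties can be read off one fact: a triple is valid exactly when the rule for its command has an instance with valid premises that yields it~\cite{Cook78,AMMO09}. In APPL this fact is false, already for sequential composition (\S\ref{sec:example}). We ask:
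\begin{center}
\emph{Can soundness and completeness of APPL still be obtained from a single equivalence?}
\end{center}

\paragraph{The challenges.}
The proof in~\cite{BBRR26}, to our knowledge the only one available, treats two difficulties separately.

\smallskip\noindent\emph{Challenge 1: The semantics is not compositional on the whole lattice.}
The soundness proof therefore starts from five laws of the extended semantics, concerning sequencing, choice, the star, its unfolding and its relation to the fixpoint. A further lemma gives additivity on dense sets.

\smallskip\noindent\emph{Challenge 2: Strongest postconditions are joins.}
The completeness proof derives the strongest postcondition of every assertion. It assembles this postcondition with (join), and does so again inside the cases for sequencing and the star. To make the result an assertion, the language is assumed closed under joins.

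\smallskip\noindent
When choice is interpreted by a monoid, both proofs are carried out a second time, with a second list of laws.

\paragraph{Our contribution.}
The classical equivalence does hold when the precondition is a basis element, and validity can be tested on basis elements. Lemma~\ref{le:exact} records the equivalence in a table of four rows. For soundness, we pick a basis element below the precondition before looking at the rule, so no laws about other elements are needed. For completeness, we keep the given postcondition fixed and split only the precondition, so no postcondition has to be assembled.

\paragraph{Summary.}
\begin{itemize}
\item We prove soundness of all thirteen rules of APPL (Theorem~\ref{th:sound}) and relative completeness (Theorem~\ref{th:complete}) from one lemma. The only result we quote is the Knaster--Tarski theorem.
\item Our completeness theorem assumes closure neither under joins nor under strongest postconditions. It is strictly stronger than the original one (Example~\ref{ex:strict}).
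\item The same proofs apply to the monoidal logic (Theorem~\ref{th:monoid}).
\end{itemize}

\section{Illustrative Example}\label{sec:example}

Take the lattice of integer intervals, with the singletons $[n]$ as basis, and the command
\[
q\triangleq (x:=2x);\ (x:=(x-1)^2).
\]
The semantics runs $q$ on each singleton and joins the results. The inputs $[0],[1],[2]$ pass through $[0],[2],[4]$ and end in $[1],[1],[9]$. Hence $\tr{[0,2]}{q}{[1,+\infty]}$ is valid.

This triple does not follow from valid premises by the rule for sequencing. Any intermediate interval must contain $[0,4]$, and the second assignment sends $1\in[0,4]$ to $0$. At a singleton $[n]$ with $0\le n\le 2$ the obstacle disappears. The least intermediate interval is $[2n]$, and it yields
\[
\der{[n]}{q}{[1,+\infty]}.
\]
One application of (join) to these three triples finishes the derivation. They all have the postcondition that we were asked to prove, and the strongest postcondition $[1,9]$ never appears. Our completeness proof follows this pattern for every command.

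\section{Semantic Model}\label{sec:model}

The definitions in this section are those of~\cite{BBRR26}.

\paragraph{Order theoretic notions.}
By the Knaster--Tarski theorem~\cite{Tarski55}, a monotone map $f$ on a complete lattice has a least fixpoint $\lfp f$, which is also the least $x$ with $f(x)\sqsubseteq x$. In particular, $\lfp f$ is monotone in $f$.

\begin{definition}[Interpretation domain, density]
An \emph{interpretation domain} $(D,\sqsubseteq,B)$ is a complete lattice $D$ with a subset $B$, the \emph{basis}, such that $d=\bigsqcup B(d)$ for all $d\in D$, where $B(d)\triangleq\{b\in B\mid b\sqsubseteq d\}$. A set $X\subseteq D$ is \emph{dense} if every element of $B(\bigsqcup X)$ is below some element of $X$.\hfill$\lozenge$
\end{definition}

Commands are generated from elementary commands $e$, one of which is $\sk$, by
\[
r ::= e \mid r;r \mid r+r \mid r^* \mid \fix{r}.
\]
Powers are given by $s^0\triangleq\sk$ and $s^{i+1}\triangleq s^i;s$. We write $\oplus$ for the operation that interprets choice. \emph{Until \S\ref{sec:monoid}, $\oplus$ is the lattice join $\sqcup$.}

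\begin{definition}[Basis and full semantics]\label{de:sem}
Fix monotone maps $\bsem{e}:B\to D$, with $\bsem{\sk}b=b$. The maps $\bsem{r}:B\to D$ and $\sem{r}:D\to D$ are defined by $\sem{r}d\triangleq\bigsqcup_{b\in B(d)}\bsem{r}b$ and
\begin{align*}
\bsem{r_1;r_2}b&\triangleq\sem{r_2}(\bsem{r_1}b), &
\bsem{r_1+r_2}b&\triangleq\bsem{r_1}b\oplus\bsem{r_2}b,\\
\bsem{s^*}b&\triangleq\textstyle\bigoplus_{i\in\N}\bsem{s^i}b, &
\bsem{\fix{s}}b&\triangleq\lfp(\lambda x.\ b\sqcup\sem{s}x).\tag*{$\lozenge$}
\end{align*}
\end{definition}

Since $B(d)$ grows with $d$, every $\sem{r}$ is monotone, so the least fixpoint exists. The value $\bsem{s^i}b$ is $\sem{s}$ applied $i$ times to $b$, so the recursion is structural.

Each $\bsem{r}$ is monotone too, by structural induction: its clause combines monotone maps by composition, $\oplus$ and $\lfp$. As $b$ is the greatest element of $B(b)$, it follows that $\sem{r}b=\bsem{r}b$ for $b\in B$. From now on we write $\sem{r}$ for both maps. The definition of $\sem{r}h$ as a join then reads
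\begin{equation}\label{eq:local}
\sem{r}h\sqsubseteq k\quad\Longleftrightarrow\quad \sem{r}b\sqsubseteq k\ \text{ for all } b\in B(h).\tag{Loc}
\end{equation}

\section{The Program Logic APPL}\label{sec:logic}

\subsection{Rules}

Fix an interpretation domain and an arbitrary set $\Lang\subseteq D$ of assertions.

\begin{definition}[Validity]
For $h,k\in\Lang$, the triple $\tr{h}{r}{k}$ is \emph{valid} if $\sem{r}h\sqsubseteq k$.\hfill$\lozenge$
\end{definition}

Figure~\ref{fig:rules} lists the rules of~\cite{BBRR26}. All pre- and postconditions belong to $\Lang$, and side conditions are evaluated in $D$. Index sets are arbitrary, possibly empty, and derivations are well-founded trees. Of the widening and narrowing operators $\nabla,\Delta:\Lang\times\Lang\to\Lang$ we need only
\[
a'\sqsubseteq a\mathbin{\nabla}a' \qquad\text{and}\qquad a\sqcap a'\sqsubseteq a\mathbin{\Delta}a'.
\]
A one-element set is always dense, so (cons) is the one-premise instance of (join).

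\begin{figure}[t]
\small
\begin{gather*}
\Rule{basic}{\sem{e}h\sqsubseteq k}{\der{h}{e}{k}}
\qquad
\Rule{seq}{\der{h}{r_1}{m}\quad\der{m}{r_2}{k}}{\der{h}{r_1;r_2}{k}}
\qquad
\Rule{inv-fix}{\der{p}{s}{p}}{\der{p}{\fix{s}}{p}}
\\[1ex]
\Rule{choice}{\der{h}{r_1}{k_1}\quad\der{h}{r_2}{k_2}\quad k_1\oplus k_2\sqsubseteq k}{\der{h}{r_1+r_2}{k}}
\\[1ex]
\Rule{iter}{\forall i\in\N.\ \der{h_i}{s}{h_{i+1}}\quad\bigoplus_{i\in\N}h_i\sqsubseteq k}{\der{h_0}{s^*}{k}}
\\[1ex]
\Rule{join}{\{h_i\}_{i\in I}\text{ dense}\quad h\sqsubseteq\bigsqcup_{i\in I}h_i\quad\forall i\in I.\ \der{h_i}{r}{k_i}\quad\bigsqcup_{i\in I}k_i\sqsubseteq k}{\der{h}{r}{k}}
\\[3ex]
\Rule{cons}{h\sqsubseteq h'\quad\der{h'}{r}{k'}\quad k'\sqsubseteq k}{\der{h}{r}{k}}
\qquad
\Rule{fix-star}{\der{h}{\fix{s}}{k}}{\der{h}{s^*}{k}}
\\[1ex]
\Rule{meet}{h\sqsubseteq\bigsqcap_{i\in I}h_i\quad\forall i\in I.\ \der{h_i}{r}{k_i}\quad\bigsqcap_{i\in I}k_i\sqsubseteq k}{\der{h}{r}{k}}
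\\[1ex]
\Rule{rec-fix}{\der{h}{\sk+s}{h'}\quad\der{h'}{\fix{s}}{k}}{\der{h}{\fix{s}}{k}}
\\[1ex]
\Rule{widen}{\der{h}{\sk+s}{h'}\quad\der{h\mathbin{\nabla}h'}{\fix{s}}{k}}{\der{h}{\fix{s}}{k}}
\\[1ex]
\Rule{narrow}{\der{h}{\fix{s}}{m}\quad\der{m}{s}{l}\quad h\sqcup l\sqsubseteq h'}{\der{h}{\fix{s}}{m\mathbin{\Delta}h'}}
\\[1ex]
\Rule{rec-star}{\der{h}{s^*}{m}\quad\der{m}{s}{l}\quad h\oplus l\sqsubseteq k}{\der{h}{s^*}{k}}
\end{gather*}
\caption{The rules of APPL. The first six are the \emph{core} rules.}
\label{fig:rules}
\end{figure}

\subsection{Soundness and Relative Completeness}

Read the intermediate assertions of (seq), (choice), (iter) and (inv-fix) as unknowns ranging over $D$. At a precondition $b$, each rule puts lower bounds on its unknowns, which we call its \emph{constraints}. It also requires one expression, its \emph{output}, to be below the postcondition. For (iter) and (inv-fix) we allow the precondition of the rule to be above $b$.

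\begin{lemma}[Exactness on the basis]\label{le:exact}
Let $b\in B$. In each row below, the last column is the componentwise least solution of the constraints. Its output equals $\sem{r}b$, and the output of every solution is above $\sem{r}b$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
r & \text{constraints} & \text{output} & \text{least solution}\\ \hline
r_1;r_2 & \sem{r_1}b\sqsubseteq m & \sem{r_2}m & m=\sem{r_1}b\\
r_1+r_2 & \sem{r_1}b\sqsubseteq k_1,\ \ \sem{r_2}b\sqsubseteq k_2 & k_1\oplus k_2 & k_j=\sem{r_j}b\\
s^* & b\sqsubseteq h_0,\ \ \sem{s}h_i\sqsubseteq h_{i+1}\ \ (i\in\N) & \bigoplus_{i\in\N}h_i & h_i=\sem{s^i}b\\
\fix{s} & b\sqsubseteq p,\ \ \sem{s}p\sqsubseteq p & p & p=\sem{\fix{s}}b
\end{array}
\]
\end{lemma}

\begin{proof}
The least solutions in the first two rows are evident. In the third, $\sem{s^0}b=b$ and $\sem{s^{i+1}}b=\sem{s}(\sem{s^i}b)$, so the last column is a solution, and every solution satisfies $\sem{s^i}b\sqsubseteq h_i$ by induction on $i$. The fourth row is Knaster--Tarski for $\lambda x.\ b\sqcup\sem{s}x$. Substituting the last column into the output gives the clause for $r$ in Definition~\ref{de:sem}. The final claim holds because outputs are monotone in the unknowns.
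\end{proof}

\begin{theorem}[Soundness]\label{th:sound}
For every $\Lang\subseteq D$, each derivable triple is valid.
\end{theorem}

\begin{proof}
By induction on derivations, consider a rule instance with valid premises and conclusion $\tr{h}{r}{k}$. By~\eqref{eq:local}, it suffices to fix $b\in B(h)$ and show $\sem{r}b\sqsubseteq k$. For (basic) this follows from the side condition.

\smallskip\noindent
\emph{(seq), (choice), (iter), (inv-fix).} Since $b\sqsubseteq h$, the assertions in the premises solve the constraints of $r$ at $b$, with output below $k$. Apply Lemma~\ref{le:exact}.

\smallskip\noindent
\emph{(join), (cons), (meet).} For (join), and thus for (cons), density gives $b\sqsubseteq h_i$ for some $i$, so $\sem{r}b\sqsubseteq k_i\sqsubseteq k$. For (meet), $b\sqsubseteq h_i$ holds for every $i$, so $\sem{r}b\sqsubseteq\bigsqcap_i k_i\sqsubseteq k$.

\smallskip\noindent
\emph{(rec-fix), (widen).} The first premise gives $b\sqsubseteq\sem{\sk+s}b\sqsubseteq h'$, and $h'\sqsubseteq h\mathbin{\nabla}h'$. In both rules, $b$ is therefore below the precondition of the second premise, which gives the claim.

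\smallskip\noindent
\emph{(narrow), (fix-star).} Let $p=\sem{\fix{s}}b$, so that $p=b\sqcup\sem{s}p$. For (narrow), $p\sqsubseteq m$, hence $p\sqsubseteq h\sqcup\sem{s}m\sqsubseteq h\sqcup l\sqsubseteq h'$, and so $p\sqsubseteq m\sqcap h'\sqsubseteq m\mathbin{\Delta}h'$. For (fix-star), the constant sequence $h_i=p$ solves the constraints of $s^*$ with output $p\sqsubseteq k$, and Lemma~\ref{le:exact} applies.

\smallskip\noindent
\emph{(rec-star).} Since $\oplus=\sqcup$ and $\sem{s}$ is monotone, all sequences $(a_i)_{i\in\N}$ in $D$ satisfy
\begin{equation}\label{eq:S}
\textstyle\bigoplus_i\sem{s}a_i\sqsubseteq\sem{s}\bigl(\bigoplus_i a_i\bigr).\tag{$\mathrm{S}_\oplus$}
\end{equation}
For $a_i=\sem{s^i}b$ we have $\bigoplus_i a_i=\sem{s^*}b\sqsubseteq m$. Splitting off the first summand,
\[
\textstyle\sem{s^*}b=b\oplus\bigoplus_i\sem{s}a_i\sqsubseteq h\oplus\sem{s}m\sqsubseteq h\oplus l\sqsubseteq k.\qedhere
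\]
\end{proof}

For completeness, the least solutions must be assertions, and the basis elements that are assertions must cover each precondition.

\begin{definition}[Weakly expressive language]
The language $\Lang$ is \emph{weakly expressive} if:
\begin{itemize}
\item[(C$_1$)] $\sem{r}b\in\Lang$ for every command $r$ and every $b\in\Lang\cap B$;
\item[(C$_2$)] for every $h\in\Lang$, each element of $B(h)$ is below some element of $\Lang\cap B(h)$.\hfill$\lozenge$
\end{itemize}
\end{definition}

The \emph{expressive} languages of~\cite{BBRR26} satisfy these two conditions and a third, (C$_3$): $\Lang$ is closed under joins. The next theorem therefore contains the completeness theorem of that paper.

\begin{theorem}[Relative completeness]\label{th:complete}
If $\Lang$ is weakly expressive, then every valid triple is derivable with the core rules.
\end{theorem}

\begin{proof}
We use structural induction on $r$, for all $h,k\in\Lang$ at once. Let $\tr{h}{r}{k}$ be valid and put $X=\Lang\cap B(h)$. By (C$_2$), $h=\bigsqcup B(h)\sqsubseteq\bigsqcup X\sqsubseteq h$. So $\bigsqcup X=h$, and (C$_2$) now says that $X$ is dense. By (join), with every $k_i$ equal to $k$, it suffices to derive $\tr{b}{r}{k}$ for each $b\in X$. Note that $\sem{r}b\sqsubseteq k$.

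If $r$ is elementary, use (basic). Otherwise take the least solution from Lemma~\ref{le:exact}. Its components lie in $\Lang$ by (C$_1$), and its output is $\sem{r}b\sqsubseteq k$. The constraints and this bound say that the premises of the rule for $r$ are valid and that its side condition, if any, holds. The premises concern immediate subcommands of $r$, so they are derivable by induction. Rules (seq), (choice) and (iter), the last with $h_0=b$, now give $\der{b}{r}{k}$. Rule (inv-fix) gives $\der{p}{r}{p}$ with $b\sqsubseteq p\sqsubseteq k$, and we finish by (cons), an instance of (join).
\end{proof}

Apart from (join), this derivation uses only the rules for the constructs that occur in $r$. Hence we also recover the following statement of~\cite{BBRR26}, again without (C$_3$).

\begin{corollary}[Star-free commands]
If $\Lang$ is weakly expressive, a valid triple whose command contains no Kleene star is derivable by (basic), (seq), (choice), (inv-fix) and (join).
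\end{corollary}

Baldan et al.\ remark that (C$_3$) can be relaxed to Cook's condition~\cite{Cook78}, namely $\sem{r}h\in\Lang$ for all $r$ and all $h\in\Lang$. Theorem~\ref{th:complete} applies even when this fails.

\begin{example}[Completeness without strongest postconditions]\label{ex:strict}
Let $D=\wp(\Z)$ with the basis of singletons. Take as elementary commands the computable assignments and decidable guards on one variable $x$, with their usual meaning. By structural induction, each $\sem{r}$ is the direct image under a recursively enumerable (r.e.) relation; both loop constructs give the reflexive transitive closure. So $\sem{r}\{n\}$ is r.e., and every language containing the r.e.\ sets is weakly expressive.

Let $\Lang$ consist of the r.e.\ sets and one set $H$ that is not r.e. The set $\sem{x:=x+1}H=H+1$ is not r.e. It also differs from $H$, since only $\varnothing$ and $\Z$ are invariant under this shift. Thus $\Lang$ omits a strongest postcondition, which is moreover a union of singletons. Both Cook's condition and (C$_3$) fail, yet APPL is complete over $\Lang$.\hfill$\lozenge$
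\end{example}

\section{Non-determinism: Monoidal Choice}\label{sec:monoid}

Now let $\oplus$ be a \emph{monotone complete monoid} on $D$. This means that every indexed family has a sum, the sum of a one-element family is that element, sums can be regrouped along any partition of the index set, and enlarging summands enlarges the sum.

The interpretation monoids of~\cite{BBRR26} are of this kind, and they include instances for incorrectness logic~\cite{OHearn20} and Hyper Hoare Logic~\cite{DM24}. They come with additional closure requirements that keep $\bsem{r}$ inside the submonoid generated by $B$. We do not need those requirements, since Definition~\ref{de:sem} takes values in $D$.

Following~\cite{BBRR26}, the \emph{monoidal logic} drops the command $\fix{\cdot}$ and the five rules that mention it. It allows (rec-star) only for bodies $s$ that satisfy~\eqref{eq:S}, and it adds
\[
\Rule{inv-star}{\der{h}{s}{h}\qquad\bigoplus_{i\in\N}h\sqsubseteq k}{\der{h}{s^*}{k}}.
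\]

\begin{theorem}[Soundness and relative completeness, monoidal case]\label{th:monoid}
The monoidal logic is sound for every $\Lang$, and relatively complete for every weakly expressive $\Lang$.
\end{theorem}

\begin{proof}
Rule (inv-star) is (iter) for a constant sequence. Once the cases involving $\fix{\cdot}$ are deleted, the arguments of \S\ref{sec:model} and of Lemma~\ref{le:exact} and Theorems~\ref{th:sound} and~\ref{th:complete} use only the monotonicity of $\oplus$, with one exception. The case (rec-star) also splits off a summand, which the monoid laws permit, and uses~\eqref{eq:S}, which is now a condition of the rule.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Program logics and abstract interpretation.}
The logic, its semantics, the notion of density and conditions (C$_1$)--(C$_3$) are due to Baldan et al.~\cite{BBRR26}. Their completeness proof already descends to basis elements and chooses the intermediate assertions in the last column of our table. Their soundness proof also works at basis elements for a few rules, notably (inv-fix) and (narrow), and our argument for (narrow) is theirs. What we add is the use of one local lemma for both theorems, together with an induction that leaves the postcondition unchanged. The first eliminates the algebraic laws and the additivity lemma. The second eliminates the strongest postcondition lemma and (C$_3$). Earlier Hoare logics with abstract assertions are due to Cousot et al.~\cite{CCLB12} and Ferrarini~\cite{Ferrarini24}; the latter corresponds to the basis $B=D$.

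\paragraph{Completeness by inverting rules.}
Finding valid premises for a valid conclusion is the classical route to relative completeness, which goes back to Cook~\cite{Cook78}; see~\cite{AO19} for a survey. Arthan, Martin, Mathiesen and Oliva~\cite{AMMO09} obtain soundness and completeness together from one equivalence for each construct. Their framework asks for these equivalences at all assertions, which \S\ref{sec:example} rules out for APPL. Lemma~\ref{le:exact} is their condition restricted to the basis. Viewing invariants as solutions of monotone inequalities is standard~\cite{CC77}, and Cousot~\cite{Cousot24} uses fixpoint induction to calculate rules that are sound and complete by construction. Bergstra and Tucker~\cite{BT82} showed that Cook's condition is not necessary for the completeness of ordinary Hoare logic. In Example~\ref{ex:strict} the reason is specific to APPL: (join) may have infinitely many premises.

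\paragraph{Program logics for hyperproperties.}
Dardinier and M\"uller~\cite{DM24} prove completeness of Hyper Hoare Logic by using their rule (Exist) to fix one set of initial states before applying a syntax-directed rule. This is the closest precedent for the proof of Theorem~\ref{th:complete}, with singleton hyperproperties in the role of the basis. Zilberstein~\cite{Zil24} uses the same device to derive strongest postconditions in Outcome Logic.

\section{Conclusion and Future Work}

The syntax-directed rules of APPL are exact at basis elements, and (join) carries derivability from the basis to all assertions. These two facts, with short checks of the remaining rules, prove the main theorem of~\cite{BBRR26} and its monoidal version under weaker hypotheses.

\paragraph{Future work.}
Like the original proof, ours may apply (join) to an infinite family. It does not settle the question, raised in~\cite{BBRR26}, of when finite dense covers are enough.

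\section*{Disclosure of Use of AI in Research}
This paper was written by an AI system. Its proofs have not been checked in a proof assistant.

\end{document}
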